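\documentclass[12pt,a4paper]{article}

\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short proof of the rank fluctuation theorem\\ for random triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\'esz\'aros determined the limiting fluctuations of the $p$-part of the cokernel of a random lower triangular matrix with i.i.d. integer entries. We give a short proof of this theorem in full generality.

As in the original argument, the rescaled moment method reduces the problem to the asymptotics of the moments of the cokernel. We obtain these from one approximate recursion. The same recursion shows that the constant appearing in the limit law exists, and it gives a power saving error term for the moments.
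\end{abstract}

\section{Introduction}

Fix a prime $p$ and an integer-valued random variable $\xi$ with
\begin{equation}\label{xicond}
0<\mathbb{P}(p\mid \xi)<1.
\end{equation}

We write $L_n$ for the $n\times n$ matrix that has independent copies of $\xi$ in the positions $(i,j)$ with $j\le i$, and zeros elsewhere. Factoring out the torsion of order prime to $p$ from $\cok(L_n)=\mathbb{Z}^n/\mathbb{Z}^nL_n$ leaves a group $\Gamma_n$, which is the direct sum of a finite $p$-group and a free abelian group. For a group $A$ of this form, $\rank(A)=\dim_{\mathbb{F}_p}A/pA$. Thus $\rank(\Gamma_n)$ is the corank of $L_n$ modulo~$p$. This note gives a short proof of the following result.

\begin{theorem}[M\'esz\'aros~\cite{Mtri}]\label{mainthm}
Suppose that the fractional parts $\{-\log_p n_j\}$ tend to $\zeta$ along an increasing sequence $(n_j)$ of positive integers. Put $\chi=\chi_0p^{-\zeta}/(p-1)$, with $\chi_0$ as in Lemma~\ref{lemmachi}. Then for every $d\ge 1$, we have the convergence in distribution
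\[\left(\rank(p^{i-1}\Gamma_{n_j})-\lfloor \log_p n_j+\zeta\rceil\right)_{i=1}^d\longrightarrow \mathcal{L}_{d,p^{-1},\chi}\qquad(j\to\infty).\]
\end{theorem}

Here $\lfloor x\rceil=\lfloor x+1/2\rfloor$, and the definition of the $\mathbb{Z}^d$-valued random variable $\mathcal{L}_{d,p^{-1},\chi}$ is recalled in Section~\ref{secprelim}. The distribution of $\xi$ enters the limit only through the constant in the next lemma. This lemma is also from~\cite{Mtri}, and we reprove it along the way.

\begin{lemma}\label{lemmachi}
As $n\to\infty$, the expectation $\mathbb{E}|\{v\in\mathbb{F}_p^n\,:\,v_1\neq 0,\ L_nv=0\}|$ tends to a finite positive limit $\chi_0$.
\end{lemma}

The laws $\mathcal{L}_{d,p^{-1},\chi}$ were discovered by Van Peski in the study of products of $p$-adic random matrices~\cite{VPlocal,VPreflect}. Nguyen and Van Peski~\cite{NVP} showed that they are universal for products of integer matrices with i.i.d. entries. For this purpose they developed the \emph{rescaled moment method}, which adapts the moment method of Wood~\cite{Wsand} to groups of growing size. M\'esz\'aros found the same laws for block triangular matrices with large blocks~\cite{Mblock}. For triangular matrices that are uniform over a finite field, the fluctuations of the rank were determined by Van Peski~\cite{VPtri}; see also~\cite{Mpers} for finer results on that model.

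By the rescaled moment method, Theorem~\ref{mainthm} comes down to the asymptotics of
\[M_n(G)=\mathbb{E}|\{v\in G^n\,:\,L_nv=0\}|\]
for finite abelian $p$-groups $G$. Almost all of the work in~\cite{Mtri} goes into this step. There, vectors are classified by all the positions where the subgroup generated by their initial entries grows. The classes are controlled by a uniform $L^\kappa$ bound, with $\kappa>1$, on the supremum of a sequence of random products. Three families of exceptional vectors are then discarded, and the contribution of the remaining ones is factored along a maximal chain of subgroups.

We replace all of this by an induction on $|G|$. It is modelled on the case where $\xi$ is uniform modulo $|G|$, in which splitting off the first entry of $v$ gives the exact identity
\[M_n(G)-M_{n-1}(G)=\sum_{0\neq g\in G}|\langle g\rangle|^{-1}M_{n-1}(G/\langle g\rangle).\]
For general $\xi$, we split off the shortest prefix of $v$ whose frequently occurring entries generate all of its entries. This gives an approximate version of the identity (Lemma~\ref{lemmarec}). A crude counting bound (Lemma~\ref{lemmacount}) is enough to control the errors. The case $G=\mathbb{F}_p$ of the recursion proves Lemma~\ref{lemmachi}, and the general case gives the moments.

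Several ingredients come from earlier work. The reduction to moments, the product formula~\eqref{product} and the scale $\log^2 n$ are taken from~\cite{Mtri}. That paper also uses Fourier analysis to pass to a quotient group, as we do in Lemma~\ref{lemmarow}. In Lemma~\ref{lemmacount}, the number of vectors lying mostly in a subgroup is weighed against a constant factor gained in each row. This idea goes back to Wood's notions of codes and depth~\cite{Wsand,Wint}. What we add is a way of doing this count for all prefixes at once, together with the recursion. The only result that we use without proof is Theorem~\ref{thmNVP} of Nguyen and Van Peski, which the original proof also uses.

\section{Preliminaries on rescaled moments}\label{secprelim}

For an abelian group $G$ of order $p^\ell$, let $\MC(G)$ count the chains of subgroups $\{0\}=H_0\subsetneq H_1\subsetneq\cdots\subsetneq H_\ell=G$. The trivial group has one such chain. For $\ell\ge 1$, sorting the chains by $H_1$ gives
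\begin{equation}\label{MCrec}
\MC(G)=\sum_{H\le G,\ |H|=p}\MC(G/H).
\end{equation}

Let $\Sig_d$ be the set of weakly decreasing sequences in $\mathbb{Z}^d$, and let $\Sig_d^{\ge 0}$ consist of the nonnegative ones. To $\lambda\in\Sig_d^{\ge 0}$ we attach the group $G_{\lambda'}=\bigoplus_{j\ge 1}\mathbb{Z}/p^{\lambda'_j}\mathbb{Z}$, where $\lambda'_j=|\{i:\lambda_i\ge j\}|$. It is annihilated by $p^d$ and has order $p^{|\lambda|}$, where $|\lambda|=\sum_i\lambda_i$. By~\cite{NVP}, for each $\chi>0$ there is exactly one law on $\Sig_d$ such that a random variable $\mathcal{L}_{d,p^{-1},\chi}$ with this law satisfies
\[\mathbb{E}\,p^{\langle\lambda,\mathcal{L}_{d,p^{-1},\chi}\rangle}=\frac{((p-1)\chi)^{|\lambda|}}{|\lambda|!}\MC(G_{\lambda'})\qquad\text{for all }\lambda\in\Sig_d^{\ge 0}.\]

\begin{theorem}[Nguyen and Van Peski {\cite[Theorem 1.2 and Proposition 5.3]{NVP}}]\label{thmNVP}
Let $d\ge 1$ and $c>0$. Consider random finite abelian $p$-groups $A_1,A_2,\dots$ and positive numbers $n_1,n_2,\dots$ with $\{-\log_p n_j\}\to\zeta$. Assume that
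\[\lim_{j\to\infty}n_j^{-|\lambda|}\,\mathbb{E}|\Hom(A_j,G_{\lambda'})|=\frac{c^{|\lambda|}\MC(G_{\lambda'})}{|\lambda|!}\qquad\text{for all }\lambda\in\Sig_d^{\ge 0}.\]
Then $\left(\rank(p^{i-1}A_j)-\lfloor\log_p n_j+\zeta\rceil\right)_{i=1}^d$ tends in distribution to $\mathcal{L}_{d,p^{-1},\chi}$ with $\chi=cp^{-\zeta}/(p-1)$.
\end{theorem}

We apply this to $A_j=\cok(L_{n_j})/p^d\cok(L_{n_j})\cong\Gamma_{n_j}/p^d\Gamma_{n_j}$. For $i\le d$, the groups $p^{i-1}A_j$ and $p^{i-1}\Gamma_{n_j}$ have the same rank. If $p^dG=0$, then a homomorphism $A_j\to G$ is the same as a choice of images $v_1,\dots,v_{n_j}\in G$ for the standard generators such that $L_{n_j}v=0$. Hence $\mathbb{E}|\Hom(A_j,G)|=M_{n_j}(G)$. So Theorem~\ref{mainthm} is a consequence of Lemma~\ref{lemmachi} and the following estimate, whose main term was found in~\cite{Mtri}.

\begin{theorem}\label{thmmoment}
Let $G$ be an abelian group of order $p^\ell$, and let $0<\delta<1$. Then
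\[M_n(G)=\frac{\chi_0^\ell\MC(G)}{\ell!}\,n^\ell+O(n^{\ell-1+\delta}).\]
\end{theorem}

\section{Calculating the moments by a recursion}

In this section we prove Lemma~\ref{lemmachi} and Theorem~\ref{thmmoment}.

Let $G$ be a nontrivial finite abelian $p$-group. We always assume that $n$ is large enough. The meaning of this, and all implied constants, may depend on $G$, $\xi$ and $\delta$ only. For $x,y\ge 0$, the notation $x=e^{\pm\varepsilon}y$ means $e^{-\varepsilon}y\le x\le e^{\varepsilon}y$. By~\eqref{xicond},
\[\alpha=\mathbb{P}(p\mid\xi)>0\qquad\text{and}\qquad\theta=\max_r\mathbb{P}(\xi\equiv r\bmod p)<1.\]

We view $v\in G^m$ as a word of length $|v|=m$ with letters in $G$. We write $v_{\le i}$ for its prefix of length $i$, and $\langle v\rangle$ for the subgroup generated by its letters. For a subgroup $H$, the image of $v$ in $(G/H)^m$ is denoted by $v+H$. With $\xi_1,\xi_2,\dots$ independent copies of $\xi$, put
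\[\tau(v)=\mathbb{P}(\xi_1v_1+\dots+\xi_mv_m=0)\qquad\text{and}\qquad\pi(v)=\mathbb{P}(L_mv=0).\]
We call $\pi(v)$ the \emph{weight} of $v$. The rows of $L_m$ are independent, so
\begin{equation}\label{product}
\pi(v)=\prod_{i=1}^m\tau(v_{\le i}).
\end{equation}

The total weight of $G^m$ is $M_m(G)$, where $M_0(G)=1$. Deleting an initial zero from a word changes neither $\tau$ nor $\pi$. Therefore, for $m\ge 1$,
\begin{equation}\label{Ddef}
D_m(G):=\sum_{v\in G^m,\ v_1\neq 0}\pi(v)=M_m(G)-M_{m-1}(G).
\end{equation}

Set
\[K=\lceil\log^2n\rceil\qquad\text{and}\qquad t=K^3.\]
A letter is \emph{frequent} in $v$ if it occurs in $v$ at least $K$ times. Let $F(v)$ be the subgroup generated by the frequent letters of $v$. We say that $v$ is \emph{saturated} if $F(v)=\langle v\rangle$.

\begin{lemma}\label{lemmarow}
Let $v$ be a word over $G$, and let $H$ be a subgroup of $G$.
\begin{enumerate}[(a)]
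\item If $H$ is generated by a set of letters that are frequent in $v$, then
\[\tau(v)=e^{\pm n^{-3}}\,\frac{\tau(v+H)}{|H|}.\]
\item If some letter of $v$ lies outside $H$, then $\tau(v+H)\le\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a): Let $q=|G|$. For $g\in G$, let $\eta_g\in\mathbb{Z}/q\mathbb{Z}$ be the sum of the $\xi_i$ with $v_i=g$. The $\eta_g$ are independent, and $\sum_i\xi_iv_i=\sum_g\eta_gg$.

If $\omega\neq 1$ is a $q$-th root of unity, then its order is divisible by $p$. So $\omega^\xi$ is not almost surely constant, and $|\mathbb{E}\omega^\xi|<1$. For a frequent letter $g$ and any residue $r$, Fourier inversion gives
\[|q\,\mathbb{P}(\eta_g=r)-1|\le\sum_{\omega^q=1,\ \omega\neq 1}|\mathbb{E}\omega^\xi|^K.\]
The right hand side decays faster than any power of $n$, so $q\,\mathbb{P}(\eta_g=r)=e^{\pm n^{-3}/q}$.

Let $B$ be a set of frequent letters generating $H$. Replace the $\eta_g$ with $g\in B$ by independent uniform elements of $\mathbb{Z}/q\mathbb{Z}$. As $|B|\le q$, this changes the probability that $\sum_g\eta_gg=0$ by a factor $e^{\pm n^{-3}}$. After the replacement, $\sum_{g\in B}\eta_gg$ is uniform on $H$ and independent of $Y=\sum_{g\notin B}\eta_gg$. So the new probability is $\mathbb{P}(Y\in H)/|H|=\tau(v+H)/|H|$.

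Part (b): If $v_i\notin H$, then the order of $v_i$ in $G/H$ is divisible by $p$. Given the $\xi_j$ with $j\neq i$, the condition $\sum_j\xi_jv_j\in H$ thus allows at most one value of $\xi_i$ modulo $p$.
\end{proof}

Let $s(v)$ be the number of indices $1\le i\le|v|$ for which $v_{\le i}$ is not saturated.

\begin{lemma}\label{lemmacount}
For all $m\le n$, we have
\[\sum_{v\in G^m}\theta^{-s(v)}\pi(v)\le 2(n+1)^{K|G|}.\]
\end{lemma}

\begin{proof}
Write $F_i=F(v_{\le i})$. Lemma~\ref{lemmarow} with $H=F_i$ shows that $\tau(v_{\le i})\le e^{n^{-3}}/|F_i|$, and that this bound may be multiplied by $\theta$ when $v_{\le i}$ is not saturated. By~\eqref{product},
\begin{equation}\label{weightbound}
\theta^{-s(v)}\pi(v)\le 2\prod_{i=1}^m|F_i|^{-1}.
\end{equation}

The \emph{record} of $v$ lists, for each $g\in G$ and $1\le j\le K$, the position of the $j$-th occurrence of $g$ in $v$, or $0$ if there is none. There are at most $(n+1)^{K|G|}$ records. The record determines $F_1,\dots,F_m$, and it determines the letter in every position that it lists. If position $i$ is not listed, then the letter $v_i$ has already occurred $K$ times, so $v_i\in F_i$. Hence at most $\prod_i|F_i|$ words share a given record, and by~\eqref{weightbound} they contribute at most $2$ to the sum.
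\end{proof}

In particular,
\begin{equation}\label{crude}
M_n(G)\le\exp\left(O(\log^3n)\right).
\end{equation}

A \emph{seed} is a word $u$ with $1\le|u|\le t$ and $u_1\neq 0$ such that $u$ is saturated, but no shorter nonempty prefix of $u$ is saturated. Let $S_n(G)$ be the set of seeds over $G$.

\begin{lemma}\label{lemmarec}
For $m\in\{n-1,n\}$, we have
\[D_m(G)=e^{\pm n^{-2}}\sum_{u\in S_n(G)}\pi(u)\,M_{m-|u|}(G/\langle u\rangle)+O(\theta^{t/2}).\]
\end{lemma}

\begin{proof}
Consider the words $v\in G^m$ with $v_1\neq 0$, and note that $t\le m$. If $v$ does not begin with a seed, then none of $v_{\le 1},\dots,v_{\le t}$ is saturated, so $s(v)\ge t$. By Lemma~\ref{lemmacount}, such words have total weight at most $2\theta^t(n+1)^{K|G|}$. This is $O(\theta^{t/2})$, because $K\log(n+1)=o(t)$.

Every other $v$ can be written in exactly one way as a concatenation $uw$ with $u$ a seed. Fix $u$, and let $H=\langle u\rangle$. Since $u$ is saturated, $H$ is generated by letters that are frequent in $u$, and hence in each word $uw_{\le j}$. All letters of $u$ vanish modulo $H$, so Lemma~\ref{lemmarow}(a) gives
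\[\tau(uw_{\le j})=e^{\pm n^{-3}}\,\frac{\tau(w_{\le j}+H)}{|H|}\qquad\text{for }1\le j\le|w|.\]
Multiplying these estimates and using~\eqref{product}, we get
\[\pi(uw)=e^{\pm n^{-2}}\,\pi(u)\,\frac{\pi(w+H)}{|H|^{|w|}}.\]
Each word of length $m-|u|$ over $G/H$ has exactly $|H|^{m-|u|}$ lifts $w$. Summing over $w$ therefore gives $e^{\pm n^{-2}}\pi(u)M_{m-|u|}(G/H)$. It remains to sum over $u$.
\end{proof}

Let $b_n$ be the total weight of $S_n(\mathbb{F}_p)$.

\begin{proof}[Proof of Lemma~\ref{lemmachi}]
The expectation in question is $D_n(\mathbb{F}_p)$. Every seed over $\mathbb{F}_p$ generates $\mathbb{F}_p$, and all moments of the trivial group equal $1$. So Lemma~\ref{lemmarec} reads
\[D_m(\mathbb{F}_p)=e^{\pm n^{-2}}b_n+O(\theta^{K^3/2})\qquad\text{for }m\in\{n-1,n\}.\]
The word consisting of $K$ ones is a seed. Its weight is at least the probability that $L_K$ vanishes modulo $p$, so $b_n\ge\alpha^{K^2}$. The error term above is therefore $O(n^{-2}b_n)$, and both $D_{n-1}(\mathbb{F}_p)$ and $D_n(\mathbb{F}_p)$ equal $(1+O(n^{-2}))b_n$. In particular they are positive, and
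\[\log D_n(\mathbb{F}_p)-\log D_{n-1}(\mathbb{F}_p)=O(n^{-2}).\]
These differences are summable, so $\log D_n(\mathbb{F}_p)$ converges to a real number $\log\chi_0$.
\end{proof}

Since $\sum_{m>n}m^{-2}=O(n^{-1})$, this proof also shows that
\begin{equation}\label{bn}
b_n=\chi_0+O(n^{-1}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmmoment}]
We use induction on $\ell$. For $\ell=0$, we have $M_n(G)=1=\MC(G)$. Let $\ell\ge 1$. We apply Lemma~\ref{lemmarec} with $m=n$, and sort the seeds by the subgroup they generate, which is never trivial.

First consider the seeds with $|\langle u\rangle|\ge p^2$. For these, $M_{n-|u|}(G/\langle u\rangle)=O(n^{\ell-2})$ by induction. Using~\eqref{Ddef}, and then~\eqref{crude} with $t$ in place of $n$, we see that their total weight is at most
\[D_1(G)+\dots+D_t(G)\le M_t(G)\le\exp\left(O((\log\log n)^3)\right)=O(n^\delta).\]
So these seeds contribute $O(n^{\ell-2+\delta})$.

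Next let $H$ be a subgroup of order $p$. The seeds generating $H$ are precisely the elements of $S_n(H)$. As $H\cong\mathbb{F}_p$, their total weight is $b_n$. Each of them has length at most $t=O(n^\delta)$, so by induction
\[M_{n-|u|}(G/H)=\frac{\chi_0^{\ell-1}\MC(G/H)}{(\ell-1)!}\,n^{\ell-1}+O(n^{\ell-2+\delta}),\]
uniformly in $u$.

Summing over $H$, and using~\eqref{bn} and~\eqref{MCrec}, we arrive at
\[D_n(G)=\frac{\chi_0^\ell\MC(G)}{(\ell-1)!}\,n^{\ell-1}+O(n^{\ell-2+\delta}).\]
Since $M_n(G)=1+D_1(G)+\dots+D_n(G)$, the theorem follows by summation.
\end{proof}

As explained in Section~\ref{secprelim}, this completes the proof of Theorem~\ref{mainthm}.

\end{document}
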